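\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Incidence of lines, points and planes in $PG(3,q)$ with respect to an arbitrary $(q+1)$-arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $PGL_2(q)$ acts on each $(q+1)$-arc of $PG(3,q)$, with five orbits on the points and five on the planes of the space. For the twisted cubic in odd characteristic, Kaipa and Pradhan expressed the incidence of a generic line with these orbits through an elliptic curve. We prove such a formula for every $q$ and every $(q+1)$-arc, including the arcs $(1,x,x^{2^h},x^{2^h+1})$ in even characteristic. Their incidence matrices turn out to be independent of $h$. We also prove the converse: we determine exactly which distributions occur, and we count the generic lines with each distribution in terms of Hurwitz class numbers.
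\end{abstract}
\maketitle

\section{Introduction}\label{S1}
Let $q=p^n$ be a prime power and let $G=PGL_2(q)$. A $(q+1)$-arc of $PG(3,q)$ is a set of $q+1$ points, no four of them coplanar. Examples are the sets
\[ \mA_\sigma=\{(1,x,x^\sigma,x^{\sigma+1}):x\in\bF_q\}\cup\{(0,0,0,1)\}, \]
where, throughout this paper,
\[ \sigma=2,\qquad\text{or}\qquad p=2 \text{ and } \sigma=2^h \text{ with $h$ odd and prime to $n$}. \]
(An even $h$ prime to $n$ can be replaced by $h+n$.) The arc $\mA_2$ is the twisted cubic $C$. By theorems of Segre \cite{Segre} and of Casse and Glynn \cite{CG}, every $(q+1)$-arc with $q\ge5$ is projectively equivalent to some $\mA_\sigma$.

We represent the plane $\sum f_iy_i=0$ by the binary form
\[ f=f_0Y^{\sigma+1}+f_1XY^\sigma+f_2X^\sigma Y+f_3X^{\sigma+1}, \]
whose zeros in $PG(1,q)$ are the points of $\mA_\sigma$ on the plane. A line is represented by the pencil of the planes containing it. The group $G$ acts by linear substitutions and has five orbits on planes \cite{Hirschfeld,CP}. The orbit $\mN_1$ consists of the osculating planes $\ell^{\sigma+1}$, and $\mN_2$ of the planes $\ell m^\sigma$, where $\ell,m$ are independent linear forms. The other planes have $3$, $1$ or $0$ points on the arc, and form $\mN_3$, $\mN_4$, $\mN_5$ respectively. For $p\ne3$ there is a $G$-invariant polarity $\perp$, and the point orbits are $O_i=\mN_i^\perp$. The \emph{plane distribution} of a line $L$ is $(n_1,\dots,n_5)$, where $n_i$ counts the planes of $\mN_i$ through $L$. Its \emph{point distribution} is defined similarly. We call $L$ \emph{generic} if, over $\overline{\bF}_q$, its pencil has no common zero and contains no form $\ell^{\sigma+1}$.

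\begin{prob}\label{prob1}
Find the plane and point distributions of each line with respect to $\mA_\sigma$.
\end{prob}

\begin{prob}\label{prob2}
Decide which distributions occur for generic lines, and count the lines having each of them.
\end{prob}

Earlier work on Problem \ref{prob1} concerns the twisted cubic. The non-generic lines were treated by Davydov, Marcugini and Pambianco \cite{DMP1,DMP2} and by G\"unay and Lavrauw \cite{GL}, and some families of generic lines were treated in \cite{DMP3}. The work closest to ours is that of Kaipa and Pradhan. Using the orbit classification of \cite{KPP}, they expressed the distributions of all generic lines through elliptic curves, for $p\geq5$ in \cite{KP1} and for $p=3$ in \cite{KP2}. For even $q$, Ceria and Pavese \cite{CP} found the line orbits for every $h$. They treated point--line incidence for $h=1$ only, reducing it to counts of solutions of trace equations. As far as we know, neither Problem \ref{prob1} for the other arcs nor Problem \ref{prob2} has been solved before. We solve both problems for all $q$ and all $\sigma$.

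\subsection{Statement of the main results}
Let $L$ be a generic line and put $\eta_L=n_2$. This is also the number of rational tangents of the arc that meet $L$. We attach to $L$ the curve
\[ E_L:\quad y^2+a_1xy+a_3y=x^3, \]
with coefficients defined as follows.
\begin{enumerate}
\item[(a)] If $\sigma=2$ and $u,v$ span the pencil of $L$, then
\[ a_1=u_1v_2-u_2v_1-3(u_0v_3-u_3v_0),\qquad a_3=\Res(u,v), \]
where the resultant is normalized by $\Res(X^3,Y^3)=1$.
\item[(b)] If $\sigma>2$ and $L\ne L^\perp$, then over $\bF_{q^2}$ the pencil has exactly two members $\ell_1m_1^\sigma$, $\ell_2m_2^\sigma$ of this shape. Writing $[\ ,\ ]$ for the determinant, we put
\[ a_1=1,\qquad a_3=w(L):=\left(\frac{[\ell_1,m_2][\ell_2,m_1]}{[\ell_1,\ell_2][m_1,m_2]}\right)^{\sigma}\in\bF_q. \]
\item[(c)] If $\sigma>2$ and $L=L^\perp$, then the pencil is $G$-equivalent to one of the form $\langle XY^\sigma,X^{\sigma+1}+aY^{\sigma+1}\rangle$, and we put $a_1=0$, $a_3=a$.
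\end{enumerate}
The descriptions in (b) and (c) are justified in \S\ref{S5}. For $p\neq3$, let $\mu=\pm1$ be congruent to $q$ modulo $3$. Put
\[ \mathbf d(N,\eta)=\left(0,\ \eta,\ \frac{N-3\eta}{6},\ q+1-\frac{N+\eta}{2},\ \frac N3\right). \]

\begin{thm}\label{main}
Let $L$ be a generic line with respect to $\mA_\sigma$. Then $E_L$ is an elliptic curve. Write $N=\#E_L(\bF_q)=q+1-t_L$.
\begin{enumerate}
\item The plane distribution of $L$ is $\mathbf d(N,\eta_L)$.
\item If $p\ne3$, the point distribution of $L$ is $\mathbf d(q+1-\mu t_L,\eta_L)$.
\item If $p=3$, then $L$ misses $C$ and its axis. It has $\eta_L$ points on tangents and $(N-\eta_L)/2$ points on real chords, and its other points lie on imaginary chords.
\end{enumerate}
\end{thm}

For $\sigma=2$ and odd $q$ this recovers the formulas of \cite{KP1,KP2} from a single equation. For $p\ge5$ it adds that the plane distribution determines the point distribution. The curve in \cite{KP1} governs the points of $L$, so it has $q+1-\mu t_L$ rational points. (The denominator $3$ in part (3) of \cite[Theorem 1.3]{KP1} is a misprint for $6$, the value obtained in its proof.)

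The next theorem covers the non-generic lines as well. It therefore carries the tables of \cite{DMP1,DMP2} over to every arc.

\begin{thm}\label{indep}
Let $q$ be even. There is a bijection between the $G$-orbits of lines with respect to $\mA_\sigma$ and those with respect to $C$ which preserves the size of the orbit, genericity, the plane distribution and the point distribution. On generic orbits it preserves the isomorphism class of $E_L$.
\end{thm}

By Theorem \ref{main}, Problem \ref{prob2} asks for the number of generic lines with a given pair $(\eta_L,t_L)$. Let $H(D)$ be the Hurwitz class number: the sum of $2\,\mathrm{cl}(\mO)/|\mO^\times|$ over the quadratic orders $\mO$ containing the order of discriminant $-D$, where $\mathrm{cl}$ denotes the class number. We set $H(D)=0$ unless $D$ is a positive integer congruent to $0$ or $3$ modulo $4$. Call an integer $t$ \emph{admissible} if $t^2\le4q$, $3\mid q+1-t$, and $t$ falls under one of the rows below, where $D=4q-t^2$.
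\[
\begin{array}{c|l|c|c}
 & & A(t)&B(t)\\ \hline
\text{(i)}& p\nmid t & H(D)+3H(D/9) & H(D/4)+3H(D/36)\\
\text{(ii)}& t=0 & H(4p) & H(p)\\
\text{(iii)}& t^2=q,\ p\equiv2 \bmod 3 & 2/3 & 0\\
\text{(iv)}& t^2=4q & (p-1)/3 & (p-1)/3
\end{array}
\]

\begin{thm}\label{count}
For every generic line, $t_L$ is admissible. Let $t$ be admissible and let $N=q+1-t$. The number of generic lines with $(\eta_L,t_L)=(\eta,t)$ is $q^3-q$ times
\[
\begin{cases}
A(t)&\text{if $N$ is odd and $\eta=1$},\\
(2A(t)+B(t))/4&\text{if $N$ is even and $\eta=0$},\\
(A(t)-B(t))/2&\text{if $N$ is even and $\eta=2$},\\
B(t)/4&\text{if $N$ is even and $\eta=4$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{cor}\label{spectrum}
The vector $\mathbf d(N,\eta)$ is the plane distribution of a generic line if and only if $t=q+1-N$ is admissible and one of the following holds:
\begin{enumerate}
\item $\eta=1$ and $N$ is odd;
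\item $\eta=0$ and $N$ is even;
\item $\eta=2$, $N$ is even and $t^2\ne4q$;
\item $\eta=4$, $4\mid N$ and $q$ is odd.
\end{enumerate}
\end{cor}

In particular, for prime $q\ge5$ every multiple of $3$ in the Hasse interval occurs as $\#E_L(\bF_q)$.

In \S\ref{S2} we reduce Theorem \ref{main} to a single identity, which is proved for $C$ in \S\ref{S3}. In \S\ref{S4} the orbits of generic lines are parametrized by elliptic curves with extra structure. Theorem \ref{indep} is proved in \S\ref{S5} by means of the representations of $G$. The proofs are completed in \S\ref{S6}.

\section{Geometric setup}\label{S2}
We use the coordinate $x=X/Y$ on $\bP^1$, and put $\ell_x=X-xY$ and $\ell_\infty=Y$. For even $q$ the conditions on $h$ give
\begin{equation}\label{gcd}
\gcd(\sigma-1,q^2-1)=1,\qquad \gcd(\sigma^2-1,q^2-1)=3,\qquad 3\mid\sigma+1.
\end{equation}
Hence $\gcd(\sigma+1,q-1)=\gcd(3,q-1)$ for all our pairs $(q,\sigma)$. The orbits $\mN_3,\mN_4,\mN_5$ have sizes $|G|/6$, $|G|/2$, $|G|/3$. This is elementary for cubic forms, and is shown for even $q$ in Lemma \ref{fix}.

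The \emph{tangent} at $x$ is the line whose pencil consists of the forms $\ell\,\ell_x^\sigma$. The $q+1$ rational tangents are pairwise skew, and the planes through them make up $\mN_1\cup\mN_2$. A \emph{real chord} joins two distinct points of $\mA_\sigma$. Two real chords cannot meet off the arc.

For $p\ne3$ the polarity is
\begin{equation}\label{polarity}
(y_0,y_1,y_2,y_3)\mapsto y_0X^{\sigma+1}-3y_1X^\sigma Y+3y_2XY^\sigma-y_3Y^{\sigma+1}.
\end{equation}
It sends $(1,x,x^\sigma,x^{\sigma+1})$ to $\ell_x^{\sigma+1}$ for all $x\in\overline{\bF}_q$, and it fixes each tangent. It therefore preserves genericity and $\eta_L$. The point distribution of $L$ is the plane distribution of $L^\perp$.

We need the known fact that the points off the arc on real chords form $O_3\cup O_5$ if $\mu=1$, and $O_4$ if $\mu=-1$. Indeed, such a point is $G$-equivalent to $(1,0,0,c)$ with $c\ne0$. Its polar plane $X^{\sigma+1}-cY^{\sigma+1}$ has $0$ or $3$ rational zeros if $\mu=1$, and one if $\mu=-1$. This gives an inclusion between two sets of size $|G|/2$.

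\begin{lem}\label{reduce}
Let $L$ be generic. Parts (1)--(3) of Theorem \ref{main} hold with $N$ defined as $6n_3+3\eta_L$ and $t_L$ as $q+1-N$.
\end{lem}
\begin{proof}
Write $\eta=\eta_L$. We have $n_1=0$. Each point of the arc is on exactly one plane through $L$, so $2\eta+3n_3+n_4=q+1$. Together with $\sum n_i=q+1$ this gives (1).

Two lines meet exactly when they are coplanar. Thus $L$ meets $\eta$ tangents, in distinct points. It meets $3n_3+\eta=(N-\eta)/2$ real chords, also in distinct points. If $p=3$, the planes through the axis are the osculating planes, so $L$ misses the axis. Every point off $C$ lies on exactly one tangent, real chord or imaginary chord \cite[Theorem 21.1.9]{Hirschfeld}, and (3) follows.

If $p\neq3$, part (1) applied to $L^\perp$ shows that the point distribution of $L$ is $\mathbf d(N',\eta)$ for some $N'$. Count the points of $L$ on real chords again. The result is $(N'-\eta)/2$ if $\mu=1$, and $q+1-(N'+\eta)/2$ if $\mu=-1$. Hence $N'=N$ in the first case and $N'=2q+2-N$ in the second.
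\end{proof}

\section{The elliptic curve of a pencil of cubics}\label{S3}
In this section and the next, $\sigma=2$ and $p$ is arbitrary. Let $L$ be generic, with pencil $\langle u,v\rangle$. The quotient
\[ F_L(x_1,x_2)=\frac{u(x_1)v(x_2)-v(x_1)u(x_2)}{x_1-x_2} \]
is a symmetric form of bidegree $(2,2)$. Let $\Gamma_L\subset\bP^1\times\bP^1$ be the curve it defines. Blokhuis, Pellikaan and Sz\H{o}nyi \cite{BPS} used this curve to find planes through $L$ containing three points of $C$.

\begin{lem}\label{gamma}
The curve $\Gamma_L$ is smooth of genus one. Its geometric points correspond to the triples $(x_1,x_2,x_3)$ such that $\ell_{x_1}\ell_{x_2}\ell_{x_3}$ lies in the pencil, and $S_3$ acts on $\Gamma_L$ by permuting the entries. Moreover
\[ \#\Gamma_L(\bF_q)=6n_3+3\eta_L. \]
\end{lem}
\begin{proof}
The pencil has a unique member vanishing at $x_1$, namely $\ell_{x_1}F_L(x_1,\cdot)$. So the quadratic form $F_L(x_1,\cdot)$ is nonzero, and its roots are the other two roots $x_2,x_3$ of that member. This gives the description of the points, and shows that $x_3$ is a morphism $\Gamma_L\to\bP^1$ over $\bF_q$.

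If $x_2\ne x_3$, the derivative of $F_L$ in the second variable is nonzero at $(x_1,x_2)$. By symmetry, if $x_1\neq x_3$, the derivative in the first variable is nonzero. One of these cases holds because the pencil contains no cube. A smooth curve of bidegree $(2,2)$ is geometrically connected of genus one. Finally, a plane of $\mN_3$ gives six rational triples, a plane of $\mN_2$ gives three, and there are no others.
\end{proof}

\begin{prop}\label{model}
The curves $\Gamma_L$ and $E_L$ are isomorphic over $\bF_q$.
\end{prop}
\begin{proof}
Both $a_1$ (a multiple of the third transvectant) and $a_3$ are invariants. A change of basis of the pencil with determinant $\delta$, combined with a substitution of determinant $d$, replaces $(a_1,a_3)$ by $(\lambda a_1,\lambda^3a_3)$ with $\lambda=\delta d^3$. This does not change the isomorphism class of $E_L$.

A genus one curve over $\bF_q$ has a rational point. So some member of the pencil splits into rational linear factors, not all proportional, and we may assume $u=XY(u_2X+u_1Y)$. Then
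\[ a_1=u_1v_2-u_2v_1,\qquad a_3=-v_0v_3\,v(-u_1,u_2)\ne0. \]
In the function field of $\Gamma_L$ we have $v+su=v_3\prod_i(X-x_iY)$ for some function $s$. Comparing coefficients and evaluating at $(-u_1,u_2)$ gives
\begin{gather*}
v_3\sum x_i=-v_2-su_2,\qquad v_3\sum x_ix_{i+1}=v_1+su_1,\\
v_3x_1x_2x_3=-v_0,\qquad v_3\prod(u_2x_i+u_1)=-v(-u_1,u_2),
\end{gather*}
with indices modulo $3$. Put $\xi_i=-v_3x_i(u_2x_{i+1}+u_1)$. These relations yield
\[ \xi_1+\xi_2+\xi_3=a_1,\qquad \xi_1\xi_2\xi_3=a_3,\qquad (u_2\xi_1-v_3u_1^2)\,x_3=u_1\xi_3+u_2^2v_0. \]
The function $\xi_1$ is not constant. Otherwise $x_1$ would lie in $\bF_q(x_2)$, and $\Gamma_L$ would be rational. The last identity therefore expresses $x_3$ in terms of the $\xi_i$. By cyclic symmetry, the function field is $\bF_q(\xi_1,\xi_2)$.

The functions $x=-a_3/\xi_2$ and $y=a_3\xi_1/\xi_2$ generate the same field, and
\[ y(y+a_1x+a_3)=-a_3^2\,\xi_1\xi_3/\xi_2^2=x^3. \]
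Thus the Weierstrass cubic $E_L$ is birational to a genus one curve. It is therefore smooth and isomorphic to $\Gamma_L$.
\end{proof}

\section{$G$-orbits of generic lines}\label{S4}
The orbits of generic lines were listed, one characteristic at a time, in \cite{KPP,KP2,CP}; see also the classification of cubic rational functions in \cite{HPQZ}. For counting we need a description in terms of $E_L$. That rational functions with Galois closure of genus one come from isogenies is classical, and Fan \cite{Fan} proves it for indecomposable functions over any finite field. The next proposition makes this correspondence exact in our case, automorphisms included.

For an elliptic curve $E/\bF_q$ put $e_d=|E(\bF_q)[d]|$.

\begin{prop}\label{orbits}
The $G$-orbits of generic lines correspond bijectively to the isomorphism classes of triples $(E,P,\bar Q)$, where $E/\bF_q$ is an elliptic curve, $P\in E(\bF_q)$ has order $3$, and $\bar Q\in E(\bF_q)/2E(\bF_q)$. A line $L$ in the orbit of $(E,P,\bar Q)$ has $E_L\cong E$ and a stabilizer of order $e_2|\Aut(E,P,\bar Q)|$. It has $\eta_L=e_2$ if $\bar Q=0$, and $\eta_L=0$ otherwise.
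\end{prop}
\begin{proof}
By a \emph{marked curve} we mean a genus one curve $\Gamma/\bF_q$ with two automorphisms over $\bF_q$: one, $\tau$, of order $3$ without geometric fixed points, and an involution $\iota$ with $\Gamma/\iota$ of genus zero. Choose a rational point as origin, so that $\Gamma=E$. An automorphism without fixed points is a translation, so $\tau(z)=z+P$. The divisors $(z)+(\iota z)$ are linearly equivalent, so $\iota(z)=Q-z$. Conversely, every such $(E,P,Q)$ defines a marked curve.

The isomorphisms of marked curves $(E,P,Q)\to(E',P',Q')$ are the maps $z\mapsto\gamma z+R$, where $\gamma$ is an isomorphism of elliptic curves, $R\in E'(\bF_q)$, $\gamma P=P'$ and $Q'=\gamma Q+2R$. So marked curves are classified by the triples $(E,P,\bar Q)$, and have $e_2|\Aut(E,P,\bar Q)|$ automorphisms.

Mark $\Gamma_L$ by
\[ \tau(x_1,x_2,x_3)=(x_2,x_3,x_1),\qquad \iota(x_1,x_2,x_3)=(x_1,x_3,x_2). \]
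Here $\tau$ has no fixed point because the pencil contains no cube, and $x_1$ is the quotient map by $\iota$. An isomorphism $\psi:\Gamma_L\to\Gamma_{L'}$ of marked curves induces a unique $g\in G$ with $x_1\circ\psi=g\circ x_1$. As $\psi$ commutes with $\tau$, it acts by $g$ on all three coordinates, so $gL=L'$. Conversely, each $g$ with $gL=L'$ gives such an isomorphism. Thus $L\mapsto\Gamma_L$ is injective on orbits and identifies stabilizers with automorphism groups.

Now let $(\Gamma,\tau,\iota)$ be any marked curve. The group $\Sigma=\langle\tau,\iota\rangle$ is isomorphic to $S_3$. The curves $\Gamma/\iota$ and $\Gamma/\Sigma$ have genus zero, so both are isomorphic to $\bP^1$ over $\bF_q$. Let $\varphi:\Gamma\to\Gamma/\iota=\bP^1$ be the quotient map. Since
\[ \sum_{\gamma\in\Sigma}(\gamma z)=\varphi^*\big((\varphi z)+(\varphi\tau z)+(\varphi\tau^2z)\big), \]
the fibres of the degree three map $\Gamma/\iota\to\Gamma/\Sigma$ are the divisors $(\varphi z)+(\varphi\tau z)+(\varphi\tau^2z)$. They form a pencil without common zero. None is a triple point, because $z,\tau z,\tau^2z$ are distinct and $\deg\varphi=2$. So this pencil defines a generic line $L$. The morphism $z\mapsto(\varphi z,\varphi\tau z,\varphi\tau^2z)$ from $\Gamma$ to $\Gamma_L$ respects the markings. It has degree one, since $\varphi$ and $x_1$ both have degree two. This proves surjectivity.

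Finally, $E\cong E_L$ by Proposition \ref{model}. The number $\eta_L$ counts the rational triples with $x_2=x_3$, that is, the solutions of $2z=Q$ in $E(\bF_q)$.
\end{proof}

\begin{cor}\label{mass}
Let $E/\bF_q$ be an elliptic curve. Among the generic lines with $E_L\cong E$, exactly
\[ \frac{|G|\,(e_3-1)}{e_2\,|\Aut E|} \]
have $\eta_L=e_2$, and $e_2-1$ times as many have $\eta_L=0$. There are no others.
\end{cor}
\begin{proof}
The orbit of $(E,P,\bar Q)$ has $|G|/(e_2|\Aut(E,P,\bar Q)|)$ lines. This is $|G|/(e_2|\Aut E|)$ times the size of the $\Aut E$-orbit of $(P,\bar Q)$. There are $e_3-1$ choices of $P$ and $e_2$ choices of $\bar Q$.
\end{proof}

\section{The arcs $\mA_\sigma$ in even characteristic}\label{S5}
Let $p=2$ and $\sigma=2^h$, with $h=1$ allowed. To a $2\times2$ matrix $M$ attach the form $\det(\mathbf x,M\mathbf x^{(\sigma)})$, where $\mathbf x=(X,Y)^\top$ and $\mathbf x^{(\sigma)}=(X^\sigma,Y^\sigma)^\top$. This identifies matrices with forms $f$, and $\det M=f_0f_3+f_1f_2$. The matrices of rank one correspond to the forms $\ell m^\sigma$. By \eqref{polarity}, the pencil of $L^\perp$ is the orthogonal complement of that of $L$ for the alternating form
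\[ b(M,M')=\det(M+M')+\det M+\det M'. \]

An invertible $M$ gives a permutation $s_M:x\mapsto M(x^\sigma)$ of $\bP^1(\bF_{q^2})$. These permutations form a coset $G_h$ of $G$, which we identify with $\mN_3\cup\mN_4\cup\mN_5$. The action of $G$ on planes becomes conjugation. The number $\Fix(s)$ of fixed points of $s$ in $PG(1,q)$ is the number of points of the arc on the plane $s$. The following count is known \cite{Bluher,CP}.

\begin{lem}\label{fix}
The function $\Fix$ takes only the values $3,1,0$ on $G_h$, and it takes them $|G|/6$, $|G|/2$, $|G|/3$ times respectively.
\end{lem}
\begin{proof}
An element with two rational fixed points is conjugate to $x\mapsto cx^\sigma$, which has exactly three by \eqref{gcd}. Each triple of rational points is fixed pointwise by exactly one element of $G_h$, so the value $3$ is taken $\binom{q+1}{3}=|G|/6$ times. The other counts follow from $\sum_s\Fix(s)=|G|$.
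\end{proof}

Put $\epsilon(s)=-1$ if $\Fix(s)=1$, and $\epsilon(s)=1$ otherwise. By Lemma \ref{fix},
\begin{equation}\label{orth}
\sum_{s\in G_h}\epsilon(s)=0,\qquad \sum_{s\in G_h}\epsilon(s)\Fix(s)=0.
\end{equation}

\subsection{A sum which does not depend on $h$}
Let $\alpha,\beta$ be distinct points of $\bP^1(\bF_{q^2})$ which are either both rational or conjugate over $\bF_q$. Their pointwise stabilizer $T\subset G$ is cyclic of order $q-1$ or $q+1$ respectively. The group $G$ is transitive on ordered pairs of each kind. So there is $j\in G$ exchanging $\alpha$ and $\beta$, and there is $s_h\in G_h$ fixing both. The automorphism $\theta(k)=s_hks_h^{-1}$ of $G$ preserves $T$ and $Tj$.

The idea of the next proof is Shintani descent \cite{Shintani}, under which $\epsilon$ corresponds to the sign character of $PGL_2(2)=S_3$. We prove directly what is needed. Related Frobenius-twisted sums occur in the work of Hollmann and Xiang \cite{HX} on association schemes.

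\begin{prop}\label{key}
The function $\Phi_h(g)=\sum_{r\in T}\epsilon(rgs_h)$ on $G$ does not depend on $h$.
\end{prop}
\begin{proof}
We use the character table of $G\cong SL_2(q)$ \cite[\S38]{Dornhoff}. The irreducible complex representations are the trivial one, the Steinberg representation, and a family $\pi_\chi$. Here $\chi$ is a nontrivial character of a cyclic subgroup $T_0$ of order $q\mp1$, taken up to inversion, and $\dim\pi_\chi=q\pm1$. The character of $\pi_\chi$ is $\pm(\chi+\chi^{-1})$ on $T_0\setminus\{1\}$. It vanishes on the nontrivial elements of the cyclic subgroups of order $q\pm1$. Averaging it over $T$ shows that, for either kind of $T$, the $T$-fixed vectors of $\pi_\chi$ form a one-dimensional space.

Put $F(g)=\epsilon(gs_h)$. Since $\epsilon$ is invariant under conjugation by $G$,
\begin{equation}\label{twist}
F(kg)=F(g\,\theta(k))\qquad(g,k\in G).
\end{equation}
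For a representation $\rho$, the operator $\widehat F(\rho)=\sum_gF(g)\rho(g)$ thus satisfies $\rho(k)\widehat F(\rho)=\widehat F(\rho)\rho(\theta(k))$. By Schur's lemma it vanishes for irreducible $\rho$ unless $\rho\circ\theta\cong\rho$.

Up to an inner automorphism, $\theta$ raises matrix entries, and hence eigenvalues, to the power $\sigma$. So $\pi_\chi\circ\theta\cong\pi_{\chi^\sigma}$. By \eqref{gcd}, $\chi^\sigma=\chi^{\pm1}$ holds exactly when $\chi$ has order $3$. Exactly one of $q\pm1$ is divisible by $3$. Hence there is a single $\theta$-stable representation $\pi$ in the family, and it is the same for all $h$.

Next let $\Pi(s)$ be the permutation matrix of $s$ on $PG(1,q)$. The matrix $\sum_{s\in G_h}\epsilon(s)\Pi(s)=\widehat F(\Pi)\Pi(s_h)$ commutes with the doubly transitive group $G$. It is therefore constant on the diagonal and constant off it. By \eqref{orth} its trace and its row sums vanish, so it is zero. Thus $\widehat F$ vanishes on both constituents of $\Pi$, which are the trivial and Steinberg representations.

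Fourier inversion now gives $F(g)=\tr(Z\pi(g^{-1}))$ for some operator $Z$. Let $e=|T|^{-1}\sum_{r\in T}\pi(r)$. This is a projector of rank one, so $e\pi(g^{-1})e=\omega(g)e$, where the function $\omega$ is independent of $h$ and $\omega(1)=1$. By \eqref{twist}, $\Phi_h$ is invariant under $T$ on the right as well as on the left. Therefore
\[ \Phi_h(g)=\frac1{|T|}\sum_{r,r'\in T}F(rgr')=|T|\tr\big(Ze\pi(g^{-1})e\big)=\Phi_h(1)\,\omega(g). \]

It remains to find $\Phi_h(1)$. In a coordinate $z$ over $\bF_{q^2}$ with $\alpha=0$ and $\beta=\infty$, the map $rs_h$ is $z\mapsto cz^\sigma$. By \eqref{gcd} it has exactly one fixed point in $\bP^1(\bF_{q^2})$ besides $\alpha,\beta$. That point is rational, because $rs_h$ commutes with conjugation over $\bF_q$. So $\Phi_h(1)=q-1$ if $\alpha,\beta$ are rational, and $\Phi_h(1)=-(q+1)$ if they are conjugate. Neither value depends on $h$.
\end{proof}

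\subsection{Proof of Theorem \ref{indep}}
We construct a bijection of orbits which commutes with $\perp$ and preserves sizes, genericity, plane distributions and $E_L$. It then preserves point distributions too.

\subsubsection*{Lines with $L\ne L^\perp$}
Here $b$ is nonzero on the pencil, so $\det$ is a nondegenerate quadratic form on it. The pencil thus contains an invertible $M$, and equals $RM$, where $R=\langle 1,M_0\rangle$ and $\tr M_0=b(M_0,1)\ne0$. The matrix $M_0$ has two distinct eigenlines $\alpha,\beta$, rational or conjugate, and $R$ consists of all matrices over $\bF_q$ preserving both. The pair $\{\alpha,\beta\}$ is determined by $L$, as the set of images of the two singular members over $\bF_{q^2}$. Conversely, $b$ is nonzero on every such pencil $RM$.

Fix one pair of each kind. The lines belonging to $\{\alpha,\beta\}$ are the lines $L_h(g)=RM$ with $s_M=gs_h$. They are indexed by the cosets $Tg$, and the invertible members of $L_h(g)$ form the set $Tgs_h$. An element $k$ of the stabilizer $T\cup Tj$ of the pair sends $L_h(g)$ to $L_h(kg\theta(k)^{-1})$. So the orbits of this stabilizer correspond to the sets $TgT\cup TjgjT$, whatever $h$ is. Consequently $L_h(g)\mapsto L_1(g)$ induces a size-preserving bijection of $G$-orbits.

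In a basis of eigenvectors, $R$ consists of diagonal matrices, and its orthogonal complement $Rj$ of antidiagonal ones. Hence $L_h(g)^\perp=L_h(jg)$, and the bijection commutes with $\perp$.

Put $\alpha'=(gs_h)^{-1}\alpha$ and $\beta'=(gs_h)^{-1}\beta$. The singular members of $L_h(g)$ are
\[ \ell_\alpha\ell_{\beta'}^\sigma\quad\text{and}\quad\ell_\beta\ell_{\alpha'}^\sigma. \]
Their common zeros are those of $\alpha,\beta$ which $g$ fixes. The first is osculating exactly when $g\alpha=\beta$, and the second exactly when $g\beta=\alpha$. So genericity, $n_1$, $n_2$ and $|L\cap\mA_\sigma|$ do not depend on $h$. The remaining entries of the plane distribution are determined by
\begin{align*}
n_3+n_4+n_5&=|T|,\\
n_3-n_4+n_5&=\Phi_h(g),\\
n_1+2n_2+3n_3+n_4&=q+1+q\,|L\cap\mA_\sigma|.
\end{align*}
By Proposition \ref{key}, they do not depend on $h$ either.

Applying $s_h$ to four points raises their cross-ratio to the power $\sigma$. Hence
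\[ w(L_h(g))=\left(\frac{[\alpha,\alpha'][\beta,\beta']}{[\alpha,\beta][\alpha',\beta']}\right)^\sigma=\frac{[\alpha,g^{-1}\alpha][\beta,g^{-1}\beta]}{[\alpha,\beta][g^{-1}\alpha,g^{-1}\beta]}. \]
This is independent of $h$, and lies in $\bF_q$ because it is symmetric in $\alpha,\beta$. For $h=1$, recipe (a) applied to the basis $\ell_1m_1^2,\ell_2m_2^2$ gives
\[ a_1=[\ell_1,\ell_2][m_1,m_2]^2,\qquad a_3=[\ell_1,\ell_2][\ell_1,m_2]^2[\ell_2,m_1]^2[m_1,m_2]^4. \]
So $a_3/a_1^3=w$, a ratio which does not depend on the basis. Thus generic lines $L_h(g)$ and $L_1(g)$ have isomorphic curves.

\subsubsection*{Lines with $L=L^\perp$}
Now $\det$ is the square of a linear form on the pencil. If it vanishes identically, the pencil is $\{\ell m^\sigma\}$ with one of $\ell,m$ fixed. This gives two non-generic orbits of size $q+1$, with distribution $(1,q,0,0,0)$.

Otherwise the pencil has exactly one singular member over $\overline{\bF}_q$, and this member is rational. Up to $G$ it is $Y^{\sigma+1}$ or $XY^\sigma$. The pencil is orthogonal to it, which leaves the two families below, each with $a\in\bF_q^\times$.

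The first family is $\langle Y^{\sigma+1},X^\sigma Y+aXY^\sigma\rangle$. The substitution $X\mapsto cX$ replaces $a$ by $ac^{1-\sigma}$, so we obtain one non-generic orbit, of size $q^2-1$. The additive map $x\mapsto x^\sigma+ax$ on $\bF_q$ has a kernel of order $2$. Hence the distribution is $(1,0,q/2,q/2,0)$.

The second family is $\langle XY^\sigma,X^{\sigma+1}+aY^{\sigma+1}\rangle$. These lines are generic, with $n_2=1$. The stabilizer of the plane $XY^\sigma$ consists of the substitutions $X\mapsto cX$, which replace $a$ by $ac^{-\sigma-1}$. So the orbits correspond to the classes of $a$ modulo cubes, and have size $|G|/\gcd(3,q-1)$. We match lines with the same $a$. For $h=1$, recipe (a) gives $(a_1,a_3)=(0,a)$, in agreement with (c).

By Lemma \ref{reduce}, it remains to compare $n_3$ for this family. The number $6n_3$ counts the pairs $x\ne y$ in $\bF_q^\times$ with $x^\sigma+a/x=y^\sigma+a/y$. With $z=x+y$, this equation reads $xy=az^{1-\sigma}$. For given $z\neq0$ it has two solutions $(x,y)$ if the absolute trace of $az^{-\sigma-1}$ is zero, and none otherwise. The maps $z\mapsto z^{\sigma+1}$ and $z\mapsto z^3$ on $\bF_q^\times$ have the same image and the same kernel. Hence $n_3$ does not depend on $h$. \qed

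\section{Solution of Problems \ref{prob1} and \ref{prob2}}\label{S6}
\subsection{Proof of Theorem \ref{main}}
For $\sigma=2$, Lemma \ref{gamma} and Proposition \ref{model} show that $E_L$ is an elliptic curve with $6n_3+3\eta_L$ rational points. By Theorem \ref{indep} the same holds for $\sigma>2$. Now apply Lemma \ref{reduce}. \qed

\begin{rem}
Let $q$ be even and $a\in\bF_q\setminus\{0,1\}$. The pencil $\langle X^\sigma(X+Y),Y^\sigma(X+aY)\rangle$ is generic, with $\eta_L=2$ and $w=(a/(a+1))^\sigma$. Applying a field automorphism to the coefficients of a curve does not change its number of points. So, for every $h$ prime to $n$, the number of $c\in\bF_q$ for which $x^{2^h}(x+1)=c(x+a)$ has three distinct solutions in $\bF_q$ is $\#E(\bF_q)/6-1$, where $E$ is $y^2+xy+\frac{a}{a+1}y=x^3$.
\end{rem}

\subsection{Proof of Theorem \ref{count}}
By Theorem \ref{indep} we may take $\sigma=2$. We use the following results of Deuring \cite{Deuring}, Waterhouse \cite{Waterhouse} and Schoof \cite[Proposition 3.7 and \S4]{Schoof}. They have often been applied to count curves with rational torsion, for instance in \cite{OPSS}. Let $\varpi$ denote the Frobenius endomorphism and $t$ its trace. Endomorphisms and isomorphisms are taken over $\bF_q$.
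\begin{enumerate}
\item[(E1)] The traces that occur are the integers $t$ with $t^2\le4q$ which satisfy one of the following: $p\nmid t$; $t^2=4q$; $t^2=q$ and $p\not\equiv1\bmod3$; $t=0$ and either $n$ is odd or $p\not\equiv1\bmod4$; $t^2=pq$ and $p\le3$.
\item[(E2)] For such a trace with $t^2<4q$, the endomorphism rings that occur are the orders $\mO$ of $\mathbb Q(\varpi)$ which contain $\varpi$ and are maximal at $p$. Each occurs for $\mathrm{cl}(\mO)$ isomorphism classes, or for $2\,\mathrm{cl}(\mO)$ if $p$ is inert. For $p\nmid d$, we have $e_d=d^2$ if and only if $(\varpi-1)/d\in\End E$.
\item[(E3)] If $t^2=4q$, then $\varpi=t/2$, and the sum of $1/|\Aut E|$ over the classes of trace $t$ is $(p-1)/24$.
\end{enumerate}

By Theorem \ref{main}, $3$ divides $N=q+1-t$ when $t=t_L$. This excludes $t^2=pq$ with $p\le3$, it excludes $t=0$ with $n$ even, and for $p=3$ it forces $p\nmid t$. So (E1) shows that $t_L$ is admissible.

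Fix an admissible $t$. Let $W_d$ be the sum of $1/|\Aut E|$ over the classes of trace $t$ with $e_d=d^2$. Since $e_3\in\{3,9\}$, the sum of $(e_3-1)/|\Aut E|$ over all classes of trace $t$ is
\[ A=2W_1+6W_3, \]
and the part of this sum with $e_2=4$ is
\[ B=2W_2+6W_6. \]
If $N$ is odd, then $e_2=1$, and Corollary \ref{mass} gives $|G|A$ lines, all with $\eta_L=1$. If $N$ is even, then $e_2\in\{2,4\}$. The classes with $e_2=2$ give $|G|(A-B)/2$ lines with $\eta_L=2$, and as many with $\eta_L=0$. Those with $e_2=4$ give $|G|B/4$ lines with $\eta_L=4$, and three times as many with $\eta_L=0$. It remains to show that $A=A(t)$, and that $B=B(t)$ when $N$ is even.

(i) Here $\bZ[\varpi]$ has discriminant $-D$, which is prime to $p$, and $p$ splits. We claim that $W_d=H(D/d^2)/2$ for squarefree $d\mid N$. If $p\mid d$, both sides vanish. Suppose $p\nmid d$. If $(\varpi-1)/d$ is integral, it generates the order of discriminant $-D/d^2$. Conversely, if there is an order $\mO$ of that discriminant, then $\bZ[\varpi]=\bZ+d\mO$. So $\varpi-1\equiv c\bmod d\mO$ for some $c\in\bZ$. Taking norms gives $c^2\equiv N\equiv0\bmod d$, whence $(\varpi-1)/d\in\mO$. The claim now follows from (E2), and it gives row (i).

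(ii) Here $n$ is odd, $q\equiv2\bmod3$, and $p$ ramifies. The orders in (E2) are those containing $\sqrt{-p}$, so $W_1=H(4p)/2$. The Weil pairing gives $W_3=W_6=0$. If $N$ is even, then $p$ is odd, and such an order contains $(\varpi-1)/2$ exactly when it contains $(\sqrt{-p}-1)/2$. So $W_2=H(p)/2$.

(iii) Only the maximal order of $\mathbb Q(\sqrt{-3})$ occurs, and $p$ is inert, so $W_1=1/3$. The number $N=t^2-t+1$ is odd and congruent to $3$ modulo $9$. Hence $W_3=0$ and $A=2/3$.

(iv) Here $E(\bF_q)\cong(\bZ/(t/2-1)\bZ)^2$. So $e_3=9$, and $e_2=4$ if $N$ is even. By (E3), $A=8(p-1)/24$, and $B=A$ when $N$ is even. \qed

\subsection{Proof of Corollary \ref{spectrum}}
We have $A(t)>0$ for every admissible $t$, which settles $\eta=0$ and $\eta=1$. Let $N$ be even, so that row (iii) does not occur. By definition $H(D')>H(D'/4)$ whenever either number is nonzero. Hence $A(t)>B(t)$ in rows (i) and (ii), while $A(t)=B(t)$ in row (iv). This settles $\eta=2$.

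For $\eta=4$ we must show that $B(t)>0$ exactly when $q$ is odd and $4\mid N$. In row (i) we have $D=4N-(t-2)^2$. Thus $D/4$ is an integer exactly when $t$ is even, that is, when $q$ is odd. In that case $D/4\equiv0$ or $3\bmod4$ exactly when $4\mid N$. In row (ii) both conditions say that $p\equiv3\bmod4$. In row (iv) both conditions hold. \qed

\begin{rem}
For $q=7$ the possible values of $N$ are $3,6,9,12$. The corresponding values of $A$ are $\frac13,2,\frac73,\frac43$, and $B=0,\frac13$ for $N=6,12$. The values of $A$ add up to $6$, in agreement with the known total $(q-1)(q^3-q)$ of generic lines. The only lines with $\eta_L=4$ are $|G|/12=28$ lines with plane distribution $(0,4,0,0,4)$.
\end{rem}

\end{document}
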